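\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Quantum Rigidity of the Johnson and Grassmann Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum automorphism of a graph is a ``permutation matrix'' that commutes with the adjacency
matrix and whose entries are projections on a Hilbert space. The graph has no quantum symmetry if
these projections always commute with each other.

The vertices of the Johnson graph are the $k$-subsets of an $n$-set, and those of the Grassmann
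graph are the $k$-dimensional subspaces of $\mathbb{F}_q^n$. Two vertices are adjacent if their
intersection has size, or dimension, $k-1$.

We prove that none of these graphs has quantum symmetry, except for complete graphs and the
octahedron. We first show that a quantum automorphism respects the division of the maximal cliques
into two types. Then we use the cliques to pass to the points and lines of the underlying geometry.
Finally, we deduce commutativity from the perspectivities between lines. We obtain the same
conclusion for Kneser graphs, for their $q$-analogues, and for all finite projective planes.
\end{abstract}

\section{Introduction}

Recovering a geometry from its adjacency relation is a classical theme. Whitney~\cite{Whitney}
showed in 1932 that a connected graph is determined by its line graph, with one exception.
Chow~\cite{Chow} showed in 1949 that the adjacency of $k$-dimensional subspaces determines a
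projective space, up to duality. Such theorems say that the graph in question has only the obvious
automorphisms.

A more general notion of symmetry was introduced by Wang~\cite{Wang} for finite sets, and by
Bichon~\cite{Bichon} and Banica~\cite{Banica} for graphs. It was later found to govern the quantum
strategies in the graph isomorphism game~\cite{Atserias,LMR}, and to be closely tied to counts of
homomorphisms from planar graphs~\cite{MR}. We use Banica's version.

\begin{definition}
A \emph{magic unitary} is a finite matrix $u=(u_{xy})$ of self-adjoint projections in a unital
$C^*$-algebra, in which every row and every column sums to $1$. A \emph{quantum automorphism} of a
graph with adjacency matrix $A$ is a magic unitary $u$ with $uA=Au$. The graph has \emph{no quantum
symmetry} if the entries of each of its quantum automorphisms commute.
\end{definition}

Equivalently, a graph has no quantum symmetry if its quantum automorphism group is just its
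automorphism group. In this paper we decide this property for two basic families of
distance-transitive graphs.

\begin{definition}
For a prime power $q$, let $X_j$ be the set of $j$-dimensional subspaces of $\mathbb{F}_q^n$. For
$q=1$, let $X_j$ be the set of $j$-subsets of an $n$-set. The graph $J_q(n,k)$ has vertex set $X_k$,
and $x,y$ are adjacent if $x\cap y\in X_{k-1}$. It is called a \emph{Johnson graph} if $q=1$, and a
\emph{Grassmann graph} otherwise.
\end{definition}

The problem is nontrivial even for small graphs. The Petersen graph, which is the complement of
$J_1(5,2)$, was left open by Banica and Bichon~\cite{BB} and settled by Schmidt~\cite{Petersen}.
The work closest to ours is Schmidt's study of distance-transitive graphs~\cite{Schmidt}. He proved
that $J_1(n,2)$ has no quantum symmetry for $n\geq5$, and that the same holds for the odd graphs, and
hence for $J_1(2k+1,k)$. The other Johnson graphs with $k\geq3$ remained open. In particular,
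$J_1(6,3)$ is the one distance-regular graph on at most $20$ vertices that he could not decide. The
Hamming graphs were subsequently treated by Gromada~\cite{Gromada}. We know of no earlier solution
for the remaining Johnson graphs, or for the Grassmann graphs.

We prove the following.

\begin{theorem}\label{Thm:Main}
Let $q$ be $1$ or a prime power, let $2\leq k\leq n-2$, and assume that $(q,n,k)\neq(1,4,2)$. Then
$J_q(n,k)$ has no quantum symmetry.
\end{theorem}

The hypotheses are sharp. The graphs $J_q(n,1)$ and $J_q(n,n-1)$ are complete, and have quantum
symmetry as soon as they have four vertices~\cite{Wang}. The graph $J_1(4,2)$ is the octahedron,
which also has quantum symmetry~\cite{BB}.

Our plan is taken from Keller and Perles~\cite{KP}, who reconstructed the crossings of a planar point
set from the exchange graph of its non-crossing spanning trees. They divide the maximal cliques into
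intersection cliques and union cliques, following Urrutia-Galicia. They propagate the type of one
clique to all others by a connectivity argument, then identify the vertices that represent points,
and finally read off the geometry. For our graphs the two types of cliques are classical. The
difficulty is that a quantum automorphism does not send a clique to any particular clique, so each
step needs a linear substitute. There are three stages:
\begin{enumerate}
\item \textbf{Maximal cliques.} We encode the types of the cliques by a function on triples of
vertices, and show that it is preserved, up to duality. When the two types have the same size, the
propagation argument of~\cite{KP} becomes the statement that a certain linear system has a
one-dimensional space of solutions. This is done in Section~\ref{sec:cliques}.

\item \textbf{Stars.} We show that a quantum automorphism of $J_q(n,k)$ induces one of $J_q(n,k-1)$.
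Repeating this step, we reach the points and the lines. This is done in Section~\ref{sec:stars}.

\item \textbf{The geometric structure.} We show that certain sums of products of entries are
invariant under perspectivities, and that this forces the entries to commute. This is done in
Section~\ref{sec:geometry}.
\end{enumerate}

Section~\ref{sec:further} contains two further results. The \emph{Kneser graph} $K_q(n,k)$ has vertex
set $X_k$, and $x,y$ are adjacent if $x\cap y\in X_0$.

\begin{theorem}\label{Thm:Kneser}
Let $k\geq2$. The graph $K_q(n,k)$ has no quantum symmetry if $q=1$ and $n>2k$, or if $q>1$ and
$n\geq2k$.
\end{theorem}

Two graphs with adjacency matrices $A,A'$ are \emph{quantum isomorphic} if $uA'=Au$ for some magic
unitary $u$ over a nonzero algebra.

\begin{theorem}\label{Thm:Planes}
The incidence graph of a finite projective plane, Desarguesian or not, has no quantum symmetry. If two
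such graphs are quantum isomorphic, then they are isomorphic.
\end{theorem}

The cases $q=1,k=2$ and $q=1,n=2k+1$ of Theorem~\ref{Thm:Kneser}, and the absence of quantum symmetry
for the plane of order $2$, are due to Schmidt~\cite{Petersen,Schmidt}.

Our last stage uses the fact that any two points lie on a line. Hence it does not settle the
following question.

\begin{question}
Can the incidence graph of a finite thick generalized $d$-gon, $d\geq4$, have quantum symmetry?
\end{question}

\section{Maximal Cliques in $J_q(n,k)$}\label{sec:cliques}

The aim of this section is to show that a quantum automorphism can tell the two types of maximal
cliques apart. Section~\ref{sec:notation} collects the algebraic tools, and Section~\ref{sec:types}
describes the cliques. We treat the case $n>2k$ in Section~\ref{sec:unequal}, and the more delicate
case $n=2k$ in Section~\ref{sec:equal}.

\subsection{Definitions and Notations}\label{sec:notation}

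\begin{notation}
We write $[j]=1+q+\dots+q^{j-1}$. The span of $x$ and $y$ (their union, if $q=1$) is denoted by
$x\vee y$. Adjacency is denoted by $\sim$, and $N(z)$ is the set of neighbors of $z$. Let $\delta(x)$
be the complement of $x$ if $q=1$, and its orthogonal space with respect to the standard bilinear form
otherwise.
\end{notation}

The map $\delta$ is an isomorphism from $J_q(n,k)$ to $J_q(n,n-k)$. Thus, in
Sections~\ref{sec:cliques} and~\ref{sec:stars} we assume that $2\leq k\leq n/2$ and
$(q,n,k)\neq(1,4,2)$.

Distinct entries in one row, or in one column, of a magic unitary have product $0$. We use this
constantly, together with the following standard facts.

\begin{lemma}\label{Lemma:Basic}
\begin{enumerate}
\item[(a)] Let $u,v$ be magic unitaries and let $M,M'$ be scalar matrices with $uM'=Mv$. If
$M(x,x')\neq M'(y,y')$, then $u_{xy}v_{x'y'}=v_{x'y'}u_{xy}=0$.
\item[(b)] Let $p_1,\ldots,p_r$ be projections whose sum is $1$. If $p_ihp_j=0$ for all $i\neq j$,
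then $h$ commutes with every $p_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), multiply the $(x,y')$ entry of $uM'=Mv$ by $u_{xy}$ on the left and by $v_{x'y'}$ on the
right. This gives $(M'(y,y')-M(x,x'))u_{xy}v_{x'y'}=0$. The other product is the adjoint. For (b),
both $p_ih$ and $hp_i$ are equal to $p_ihp_i$.
\end{proof}

We call a magic unitary \emph{irreducible} if its entries act irreducibly on a Hilbert space. In that
case, every operator that commutes with all the entries is a scalar. The irreducible representations
of a $C^*$-algebra separate its elements, so it suffices to prove commutativity for irreducible magic
unitaries.

An \emph{$r$-tensor} is a function $t:X_k^r\to\mathbb{C}$. Let $u$ be a quantum automorphism of
$J_q(n,k)$, and let $u^{\otimes r}$ be the unitary matrix with entries
$u_{x_1y_1}\cdots u_{x_ry_r}$. Thus,
\[
(u^{\otimes r}t)(x_1,\ldots,x_r)=\sum_{y_1,\ldots,y_r}u_{x_1y_1}\cdots u_{x_ry_r}\,t(y_1,\ldots,y_r).
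\]
We say that $u$ \emph{preserves} $t$ if $u^{\otimes r}t=t\cdot1$. The following operators on tensors
commute with $u^{\otimes r}$:
\begin{itemize}
\item $A_i$, which applies the adjacency matrix $A$ to the $i$-th variable;
\item $E_i$, which applies the all-ones matrix to the $i$-th variable;
\item $D_i$, which multiplies by $A(x_i,x_{i+1})$.
\end{itemize}
For the first two this is immediate, and for $D_i$ it follows from Lemma~\ref{Lemma:Basic}(a). Working
with such intertwiners is a standard method in this subject (see~\cite{Banica,Gromada,MR}). Note that
$D_i$ involves consecutive variables. We have no corresponding operator that tests whether
$x_1\sim x_3$.

\subsection{Types of Max-cliques in $J_q(n,k)$}\label{sec:types}

For adjacent vertices $x,y$, put
\[
I(x,y)=\{z\in X_k: z\supseteq x\cap y\},\qquad U(x,y)=\{z\in X_k: z\subseteq x\vee y\}.
\]
As in~\cite{KP}, we call these sets an \emph{I-clique} and a \emph{U-clique}. Put $s=[k]$ and
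$s'=[n-k]$. We use the following elementary facts (see~\cite[Sections~9.1 and~9.3]{BCN}).
\begin{enumerate}
\item[(F1)] Let $x\sim y$, $I=I(x,y)$ and $U=U(x,y)$. The common neighbors of $x$ and $y$ are the
other elements of $I\cup U$. We have $|I\cap U|=q+1$, $|I\setminus U|=q(s'-1)$ and
$|U\setminus I|=q(s-1)$. No edge joins $I\setminus U$ to $U\setminus I$.

\item[(F2)] Sort the neighbors $y$ of a vertex $z$ into $s$ \emph{rows} according to $y\cap z$, and
into $s'$ \emph{columns} according to $y\vee z$. A row and a column meet in a \emph{cell} of $q$
vertices. Two distinct neighbors of $z$ are adjacent exactly when they share a row or a column.

\item[(F3)] The common neighbors of two vertices at distance $2$ induce the rook graph
$K_{q+1}\,\square\,K_{q+1}$. Its eigenvalues on functions of sum zero are $q-1$ and $-2$.
\end{enumerate}

\begin{definition}
Let $R(x,z,y)=1$ if $x$ and $y$ are neighbors of $z$ that lie in the same row (possibly $x=y$), and
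let $R(x,z,y)=0$ otherwise. Define $C(x,z,y)$ in the same way, using columns.
\end{definition}

The rows and the columns are the I-cliques and the U-cliques through $z$, with $z$ removed. So $R$ and
$C$ record the types of all the maximal cliques. If $n=2k$, then $\delta$ is an automorphism of the
graph that interchanges $R$ and $C$. We then write $u^\delta$ for the quantum automorphism
$(u_{x\,\delta(y)})$, which has the same entries as $u$.

\begin{theorem}\label{Thm:Types}
Let $u$ be a quantum automorphism of $J_q(n,k)$. If $n>2k$, then $u$ preserves $R$. If $n=2k$ and $u$
is irreducible, then $u$ or $u^\delta$ preserves $R$.
\end{theorem}

\subsection{Identification of the type of a Max-clique when $n>2k$}\label{sec:unequal}

Let $\Lambda_z$ be the adjacency matrix of the graph induced on $N(z)$.

\begin{claim}\label{Claim:Poly}
For every polynomial $f$, the tensor that equals $f(\Lambda_z)(x,y)$ for $x,y\in N(z)$, and vanishes at
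all other triples $(x,z,y)$, is preserved by $u$.
\end{claim}

\begin{proof}
Let $e$ be the tensor that corresponds to $f=1$. Since $uA=Au$,
\[
(u^{\otimes3}e)(x,z,y)=\sum_{t}u_{xt}\Big(\sum_{t'\sim t}u_{zt'}\Big)u_{yt}
=\sum_t\sum_{z'\sim z}u_{xt}u_{z't}u_{yt}=e(x,z,y).
\]
The tensor that corresponds to $\Lambda_z^j$ is $(D_2A_3)^je$, so it is preserved as well.
\end{proof}

By (F2), the functions on $N(z)$ form the orthogonal sum of five spaces. On each of them the matrices
$R(\cdot,z,\cdot)$, $C(\cdot,z,\cdot)$ and $\Lambda_z+1$ act as scalars:
\begin{center}
\begin{tabular}{l|c|c|c}
 & $R$ & $C$ & $\Lambda_z+1$\\ \hline
constant functions & $qs'$ & $qs$ & $q(s+s'-1)$\\
constant on rows, total sum $0$ & $qs'$ & $0$ & $q(s'-1)$\\
constant on columns, total sum $0$ & $0$ & $qs$ & $q(s-1)$\\
constant on cells, all row and column sums $0$ & $0$ & $0$ & $-q$\\
all cell sums $0$ & $0$ & $0$ & $0$
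\end{tabular}
\end{center}

If $n>2k$, then $2\leq s<s'$, and the five numbers in the last column are distinct. Hence
$R(\cdot,z,\cdot)$ is a polynomial in $\Lambda_z$, and the polynomial does not depend on $z$. By
Claim~\ref{Claim:Poly}, $u$ preserves $R$. This proves the first part of Theorem~\ref{Thm:Types}.

\subsection{Identification of the type of a Max-clique when $n=2k$}\label{sec:equal}

Now $s=s'$, and $s\geq3$ because the octahedron is excluded. Put $\alpha=q(s-1)$. The table shows that
$(R+C)(\cdot,z,\cdot)$ is still a polynomial in $\Lambda_z$, so $u$ preserves $R+C$. It remains to
study
\[
S=R-C.
\]
This tensor equals $1$ on the triangles that lie in an I-clique but in no U-clique. It equals $-1$ on
the triangles that lie in a U-clique but in no I-clique, and it vanishes on all other triples. In
particular, $S$ is symmetric in its three variables.

\begin{proposition}\label{Prop:Unique}
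Put $D=D_1D_2$. The $3$-tensors $t$ that satisfy
\begin{equation}\label{Eq:System}
Dt=t,\qquad E_2t=0,\qquad DA_it=(\alpha-1)t\quad(i=1,2,3)
\end{equation}
are exactly the multiples of $S$.
\end{proposition}

We first explain how the proposition completes the proof of Theorem~\ref{Thm:Types}.

\begin{proof}[Proof of Theorem~\ref{Thm:Types} for $n=2k$]
The operators in~(\ref{Eq:System}) commute with $u^{\otimes3}$. Hence $u^{\otimes3}S$ is an
operator-valued solution of~(\ref{Eq:System}). Applying Proposition~\ref{Prop:Unique} to its scalar
matrix coefficients, we get an operator $g$ such that
\begin{equation}\label{Eq:g}
\sum_{y_1,y_2,y_3}u_{x_1y_1}u_{x_2y_2}u_{x_3y_3}\,S(y_1,y_2,y_3)=S(x_1,x_2,x_3)\,g
\end{equation}
for all $x_1,x_2,x_3$. Taking adjoints and using the symmetry of $S$, we obtain $g^*=g$. Since
$u^{\otimes3}$ is unitary, $g^*g=1$.

We claim that $g$ commutes with the entries of $u$. Fix an edge $ab$ and a vertex $t$, and put
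$h=\sum_xS(a,b,x)u_{xt}$. Take $(x_2,x_3)=(a,b)$ in~(\ref{Eq:g}), multiply on the left by $u_{x_1t}$,
and sum over $x_1$. Next take $(x_1,x_2)=(a,b)$, multiply on the right by $u_{x_3t}$, and sum over
$x_3$. The two computations give
\[
hg=\sum_{y,y'}u_{ay}u_{by'}\,S(t,y,y')=gh.
\]
Hence $g$ commutes with
\[
\tfrac12(h^2+h)=\sum_{x\in I(a,b)\setminus U(a,b)}u_{xt}.
\]
Every vertex $x$ is the intersection of two I-cliques, and each of them contains an edge $ab$ with
$x\notin U(a,b)$. Therefore $u_{xt}$ is a product of two sums of this form, and the claim follows.

As $u$ is irreducible, $g=\pm1$. Replacing $u$ by $u^\delta$ changes the sign of $g$. So one of
$u,u^\delta$ preserves both $R-C$ and $R+C$, and thus it preserves $R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Unique}]
By the table, the $(\alpha-1)$-eigenspace of $\Lambda_z$ consists of the functions of sum zero that are
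a function of the row plus a function of the column. For $x\in N(z)$, the function $S(x,z,\cdot)$ is the
indicator of a row minus the indicator of a column, so it lies in this eigenspace. Thus $S$ satisfies
the equations with $i=1,3$. The function $S(x,\cdot,y)$ vanishes unless $x\sim y$. In that case it is
the indicator of $I\setminus U$ minus the indicator of $U\setminus I$, and the remaining equations
follow from (F1).

Conversely, let $t$ be a solution. Since $Dt=t$, we have $t(x,z,y)=0$ unless $x,y\in N(z)$. For fixed
$x,y$, the function $f=t(x,\cdot,y)$ lives on the common neighbors of $x$ and $y$. It has sum zero, and
it lies in the $(\alpha-1)$-eigenspace of the graph they induce. We proceed in four steps.
\begin{enumerate}
\item \textbf{Step 1: $x,y$ at distance $2$.} Since $s\geq3$, we have $\alpha-1>q-1$. By (F3), $f=0$.

\item \textbf{Step 2: $x,y$ adjacent.} For a common neighbor $z$, the number $\alpha f(z)$ is the sum of
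$f$ over $z$ and its neighbors. By (F1), if $z\in I\cap U$, this is the total sum of $f$, so $f(z)=0$.
It follows that $f$ is constant on $I\setminus U$ and constant on $U\setminus I$. These sets have equal
size, so the constants are opposite. Thus there is a number $c(x,y)$ such that
\[
t(x,z,y)=c(x,y)S(x,z,y)\quad\text{for all }z.
\]

\item \textbf{Step 3: the outer variables.} Fix $x\sim z$. By the equation with $i=3$, the function
$t(x,z,\cdot)$ on $N(z)$ has sum zero, and is a function of the row plus a function of the column. By
Step~1, it vanishes outside the row and the column of $x$. Hence it is a linear combination of the
indicators of this row and this column. The two coefficients are opposite, as the sum is zero. Thus
there is a number $a(x,z)$ such that
\[
t(x,z,y)=a(x,z)S(x,z,y)\quad\text{for all }y.
\]
In the same way, the equation with $i=1$ gives $t(x,z,y)=b(z,y)S(x,z,y)$.

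\item \textbf{Step 4: propagation.} By Steps~2 and~3,
\[
a(x,z)=c(x,y)=b(z,y)\quad\text{whenever }S(x,z,y)\neq0.
\]
Fix $x$, and let $z,z'$ lie in one row of $N(x)$. As $s\geq3$, this row contains a vertex $y$ whose
cell contains neither $z$ nor $z'$. Then $a(x,z)=c(x,y)=a(x,z')$. The same holds for columns, so
$a(x,z)$ depends only on $x$. Likewise, $b(z,y)$ depends only on $y$. Every edge $xy$ lies in a triangle
on which $S\neq0$, so $a(x,\cdot)=b(\cdot,y)$ whenever $x\sim y$. The graph is connected and not
bipartite. Therefore $a$ is constant, and $t$ is a multiple of $S$.\qedhere
\end{enumerate}
\end{proof}

\section{Identification of Stars}\label{sec:stars}

The I-cliques correspond to the elements of $X_{k-1}$. We now use Theorem~\ref{Thm:Types} to let a
quantum automorphism act on them. Let $W_k$ be the $X_{k-1}\times X_k$ inclusion matrix.

\begin{proposition}\label{Prop:Descent}
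Let $u$ be a quantum automorphism of $J_q(n,k)$ that preserves $R$. Then there is a quantum automorphism
$v$ of $J_q(n,k-1)$ such that
\[
vW_k=W_ku\qquad\text{and}\qquad uW_k^T=W_k^Tv.
\]
The entries of $u$ lie in the algebra generated by the entries of $v$.
\end{proposition}

\begin{proof}
Write $W=W_k$, and let $A'$ be the adjacency matrix of $J_q(n,k-1)$. Counting gives
\[
B:=W^TW=A+[k],\qquad WW^T=A'+[n-k+1],\qquad W_{k-1}^TW_{k-1}=A'+[k-1].
\]
The last matrix is positive semidefinite and $n-k+1>k-1$, so $WW^T$ is invertible. Put
\[
W^+=W^T(WW^T)^{-1},\qquad v=WuW^+.
\]
The matrix $W^+W$ is the orthogonal projection onto the range of $B$. It is a polynomial in $B$, and so
it commutes with $u$. Hence
\[
vW=WuW^+W=Wu,\qquad W^Tv=BuW^+=uBW^+=uW^T.
\]
In particular, $v$ commutes with $WW^T$, and thus with $A'$. The entries of $v$ are self-adjoint. We also
have $W^Tv^*=u^*W^T$, so $W^Tvv^*=W^Tv^*v=W^T$. As $W^T$ is injective, $v$ is unitary.

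We show next that $v$ is magic. Let $\Delta$ denote the indicator of the triples with three equal
coordinates, on $X_k$ or on $X_{k-1}$. The tensor $\Theta=(W^T)^{\otimes3}\Delta$ counts the I-cliques
that contain a given triple of vertices. Separating the triples $(x,z,y)$ in which $x=z$ or $z=y$, we get
\[
\Theta=R+(A_1+A_3+s)\Delta.
\]
Every magic unitary preserves $\Delta$, so $u$ preserves $\Theta$. Since
$u^{\otimes3}(W^T)^{\otimes3}=(W^T)^{\otimes3}v^{\otimes3}$ and $W^T$ is injective, it follows that
\[
\sum_{d}v_{c_1d}\,v_{c_2d}\,v_{c_3d}=\Delta(c_1,c_2,c_3).
\]
Multiply on the right by $v_{c_3e}$, sum over $c_3$, and use $v^*v=1$. We find that $v_{c_1e}v_{c_2e}$
equals $v_{c_1e}$ if $c_1=c_2$, and equals $0$ otherwise. So the entries of $v$ are projections. The
diagonal entries of $vv^*=v^*v=1$ now say that its rows and columns sum to $1$.

Finally, $\sum_{y\supseteq d}u_{xy}=\sum_{c\subseteq x}v_{cd}$ for all $x\in X_k$ and $d\in X_{k-1}$.
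Each $y\in X_k$ is the only vertex that contains two given distinct elements $d,d'\subset y$ of
$X_{k-1}$. Hence $u_{xy}$ is a product of two such sums.
\end{proof}

\begin{corollary}\label{Cor:Stars}
Let $u$ be a quantum automorphism of $J_q(n,k)$ that preserves $R$. Then there are magic unitaries
$u^{(1)}$ on $X_1$ and $u^{(2)}$ on $X_2$ with $u^{(1)}W_2=W_2u^{(2)}$, such that the entries of $u$ lie
in the algebra generated by the entries of $u^{(1)}$.
\end{corollary}

\begin{proof}
Put $u^{(k)}=u$, and obtain $u^{(j-1)}$ from $u^{(j)}$ by Proposition~\ref{Prop:Descent}, for
$j=k,\ldots,2$. For $j<k$ we have $n>2j$, so the hypothesis of the proposition holds by the first part
of Theorem~\ref{Thm:Types}.
\end{proof}

The \emph{star} of a point $p\in X_1$ is the set of vertices that contain $p$. The columns of
$W_k^T\cdots W_2^T$ are proportional to the indicators of the stars, and
$uW_k^T\cdots W_2^T=W_k^T\cdots W_2^Tu^{(1)}$. So $u^{(1)}$ describes how $u$ permutes the stars.

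\section{Identification of the Geometric Structure}\label{sec:geometry}

A \emph{linear space} is a set of points with a family of subsets, called lines, such that each line has
at least two points and any two points $x,y$ lie on exactly one line $xy$. Throughout this section,
$\Pi$ and $\Pi'$ are finite linear spaces, with point--line incidence matrices $W$ and $W'$. We are given
magic unitaries $u$ and $v$ over one algebra, such that
\[
uW'=Wv.
\]
The rows of $u$ are indexed by the points of $\Pi$, and its columns by the points of $\Pi'$. The matrix
$v$ is indexed in the same way by lines.

\begin{theorem}\label{Thm:Linear}
Assume that all lines of $\Pi$ have two points, or that $\Pi$ is a projective space of dimension at least
$2$. Then all the entries of $u$ and $v$ commute.
\end{theorem}

Section~\ref{sec:persp} establishes an invariance under perspectivities, and Section~\ref{sec:criterion}
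turns such an invariance into commutativity. The two are combined in Section~\ref{sec:completion}.

\subsection{Invariance under Perspectivities}\label{sec:persp}

By Lemma~\ref{Lemma:Basic}(a), $u_{xy}v_{\ell m}=v_{\ell m}u_{xy}=0$ if exactly one of the incidences
$x\in\ell$, $y\in m$ holds. The next lemma is the argument used by Schmidt~\cite{Petersen,Schmidt} for
graphs without short cycles.

\begin{lemma}\label{Lemma:Incident}
If $x\in\ell$, then $u_{xy}$ commutes with $v_{\ell m}$ for all $y$ and $m$.
\end{lemma}

\begin{proof}
For $y\neq y'$ we have $0=u_{xy}u_{xy'}=\sum_mu_{xy}v_{\ell m}u_{xy'}$. All terms with $m\neq yy'$ vanish,
and hence so does the remaining one. Now apply Lemma~\ref{Lemma:Basic}(b) to the row $x$ of $u$.
\end{proof}

\begin{definition}
Let $w$ be a magic unitary, and let $\pi$ be a partition of $\{1,\ldots,r\}$. Put
\[
\Phi_\pi^w(x_1,\ldots,x_r)=\sum w_{x_1y_1}\cdots w_{x_ry_r},
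\]
where the sum is over all $(y_1,\ldots,y_r)$ with $y_i=y_j$ whenever $i,j$ lie in one block of $\pi$.
\end{definition}

\begin{proposition}\label{Prop:Persp}
Let $x_1,\ldots,x_r$ be points of a line $\ell$ of $\Pi$, not necessarily distinct, and let $o$ be a point
outside $\ell$. Then for every partition $\pi$,
\[
\Phi^u_\pi(x_1,\ldots,x_r)=\Phi^v_\pi(ox_1,\ldots,ox_r).
\]
\end{proposition}

\begin{proof}
For a point $z$ and a line $m$ of $\Pi'$, put $T_{zm}=u_{oz}v_{\ell m}$. These elements sum to $1$, and
$T_{zm}=0$ if $z\in m$. Fix $z\notin m$ and write $T=T_{zm}$.

Let $x\in\ell$ and $L=ox$, and let $M$ be a line of $\Pi'$. If $z\notin M$, then $v_{LM}T=0$. If
$z\in M$, then by Lemma~\ref{Lemma:Incident},
\[
v_{LM}T=u_{oz}v_{LM}v_{\ell m}=\sum_{y\in M\cap m}u_{oz}v_{LM}u_{xy}v_{\ell m}.
\]
This is $0$ if $M$ misses $m$. Otherwise $M=zy$ for a unique $y\in m$. We then have
$u_{oz}u_{xy}=\sum_{M'}u_{oz}v_{LM'}u_{xy}=u_{oz}v_{LM}u_{xy}$, since $M$ is the only line through $z$
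and $y$. Using Lemma~\ref{Lemma:Incident} again, we obtain
\[
v_{ox,\,zy}\,T=T\,u_{xy}\qquad(x\in\ell,\ y\in m).
\]

Now move $T$ from right to left through a product $v_{ox_1,M_1}\cdots v_{ox_r,M_r}T$. The result is
$Tu_{x_1y_1}\cdots u_{x_ry_r}$ if $M_i=zy_i$ with $y_i\in m$ for all $i$, and it is $0$ otherwise. On the
other hand, $Tu_{x_1y_1}\cdots u_{x_ry_r}=0$ if some $y_i\notin m$, because $v_{\ell m}$ commutes with
all the factors $u_{x_iy_i}$. The map $y\mapsto zy$ is injective on $m$. Therefore
\[
\Phi^v_\pi(ox_1,\ldots,ox_r)\,T_{zm}=T_{zm}\,\Phi^u_\pi(x_1,\ldots,x_r).
\]
Summing over $z$ and $m$ proves the proposition.
\end{proof}

\begin{corollary}\label{Cor:Group}
Let $\Pi$ be a projective space of dimension at least $2$, and let $\ell$ be a line. There is a
$2$-transitive group $\Gamma$ of permutations of $\ell$ such that
\[
\Phi^u_\pi(\gamma x_1,\ldots,\gamma x_r)=\Phi^u_\pi(x_1,\ldots,x_r)
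\]
for all $\gamma\in\Gamma$, all $x_1,\ldots,x_r\in\ell$, and all $\pi$.
\end{corollary}

\begin{proof}
Let $\ell'$ be another line that meets $\ell$, and let $o$ be a point of their plane that lies on
neither. The \emph{perspectivity} with center $o$ sends $x\in\ell$ to the point $x'=ox\cap\ell'$. As
$ox=ox'$, Proposition~\ref{Prop:Persp} shows that it leaves the values of $\Phi^u_\pi$ unchanged. Let
$\Gamma$ consist of the permutations of $\ell$ that are compositions of perspectivities.

Given distinct $a,b,c\in\ell$, choose a line $\ell'\neq\ell$ through $a$ and a point $p\neq a$ on it.
Project $\ell$ to $\ell'$ from a third point of $bp$, and project back from a third point of $cp$. The
composition fixes $a$ and sends $b$ to $c$. Since $|\ell|\geq3$, the group $\Gamma$ is $2$-transitive.
\end{proof}

\subsection{A Criterion for Commutativity}\label{sec:criterion}

\begin{proposition}\label{Prop:Criterion}
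Let $w$ be an irreducible magic unitary with $N\geq3$ rows. Suppose that all the functions $\Phi^w_\pi$
are invariant under a $2$-transitive group $\Gamma$ of permutations of the rows. Then the entries of $w$
commute.
\end{proposition}

\begin{proof}
We use the letters $a,b,c,d,e$ for rows and $y,t$ for columns. Put
\[
F(a,b,c,d)=\sum_{y,t}w_{ay}w_{bt}w_{cy}w_{dt}.
\]
This is $\Phi^w_\pi$ for the partition $\{1,3\},\{2,4\}$, so it is $\Gamma$-invariant.
\begin{enumerate}
\item \textbf{Step 1: the values of $F$ are scalars.} Fix a quadruple $\bar x$ of rows, and put
\[
h=F(\bar x),\qquad H(a,b)=\sum_tw_{at}\,h\,w_{bt}.
\]
Then $H(a,b)=\Phi^w_\rho(a,\bar x,b)$, where $\rho$ is the partition $\{1,6\},\{2,4\},\{3,5\}$. For
$\gamma\in\Gamma$ we have $F(\gamma\bar x)=h$, and hence
\[
H(\gamma a,\gamma b)=\Phi^w_\rho(\gamma a,\gamma\bar x,\gamma b)=H(a,b).
\]
So $H(a,b)$ takes a single value $\kappa$ on all pairs $a\neq b$. For such a pair and any $t$,
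\[
w_{at}\,\kappa=w_{at}\,h\,w_{bt}=\kappa\,w_{bt}.
\]
Choose $c\neq a,b$. Then $\kappa w_{bt}=w_{at}\kappa=\kappa w_{ct}$, and multiplying on the right by
$w_{bt}$ gives $\kappa w_{bt}=0$. Thus $w_{at}hw_{bt}=0$ whenever $a\neq b$. By
Lemma~\ref{Lemma:Basic}(b), $h$ commutes with all the entries of $w$, so it is a scalar.

\item \textbf{Step 2: a family of idempotents.} Define complex $N\times N$ matrices by
$Q_{ac}(b,d)=F(a,b,c,d)$. Multiply the definition of $F(a,b,c,d)$ by $w_{ay}$ on the left and by
$w_{dt}$ on the right, and sum over $d$. This gives
\begin{equation}\label{Eq:Three}
w_{ay}w_{bt}w_{cy}=\sum_dQ_{ac}(b,d)\,w_{ay}w_{dt}.
\end{equation}
Multiplication on the right by $w_{cy}$ does not change the left-hand side. On the right-hand side we
can then apply~(\ref{Eq:Three}) once more. Hence
\[
\sum_dQ_{ac}(b,d)\,w_{ay}w_{dt}=\sum_dQ_{ac}^2(b,d)\,w_{ay}w_{dt}.
\]
Sum over $y$, multiply by $w_{et}$, and sum over $t$. We get $Q_{ac}(b,e)=Q_{ac}^2(b,e)$. So $Q_{ac}$ is
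idempotent, and its trace equals its rank.

\item \textbf{Step 3: counting ranks.} The definition of $F$ gives
\[
\sum_cF(a,b,c,d)=\begin{cases}1&b=d,\\0&b\neq d,\end{cases}\qquad
F(a,b,a,a)=\begin{cases}1&b=a,\\0&b\neq a,\end{cases}\qquad
\sum_dF(a,b,a,d)=1.
\]
The first identity says that $\sum_cQ_{ac}$ is the identity matrix. The other two say that $Q_{aa}$ fixes
the $a$-th unit vector and the all-ones vector, so its rank is at least $2$. By $2$-transitivity,
$\operatorname{tr}Q_{ac}=\sum_bF(a,b,c,b)$ is the same non-negative integer $j$ for all $c\neq a$. Taking
traces, we obtain
\[
N\geq2+(N-1)j.
\]
Hence $j=0$, and $Q_{ac}=0$ for $c\neq a$.
\end{enumerate}
By~(\ref{Eq:Three}), $w_{ay}w_{bt}w_{cy}=0$ whenever $a\neq c$. By Lemma~\ref{Lemma:Basic}(b), $w_{bt}$
commutes with $w_{ay}$.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{Thm:Main}}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{Thm:Linear}]
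Fix a line $\ell$ of $\Pi$, and let $\mathcal{A}_\ell$ be the $C^*$-algebra generated by the entries
$u_{xy}$ with $x\in\ell$. For distinct $a,b\in\ell$, the relation $uW'=Wv$ gives
\begin{equation}\label{Eq:Line}
\Big(\sum_{y\in m}u_{ay}\Big)\Big(\sum_{y\in m}u_{by}\Big)
=\Big(\sum_{L\ni a}v_{Lm}\Big)\Big(\sum_{L\ni b}v_{Lm}\Big)=v_{\ell m}.
\end{equation}
So the projections $v_{\ell m}$ belong to $\mathcal{A}_\ell$, and by Lemma~\ref{Lemma:Incident} they are
central in it.

Consider an irreducible representation of $\mathcal{A}_\ell$. Exactly one line $m$ has $v_{\ell m}=1$ in
it. For $x\in\ell$ and $y\notin m$ we then have $u_{xy}=u_{xy}v_{\ell m}=0$. For $y\in m$, the identity
$v_{\ell m}=\sum_{x\in\ell}u_{xy}v_{\ell m}$ gives $\sum_{x\in\ell}u_{xy}=1$. Therefore
$w=(u_{xy})_{x\in\ell,\,y\in m}$ is an irreducible magic unitary, and $\Phi^w_\pi=\Phi^u_\pi$ on tuples of
points of $\ell$.

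If $\ell=\{a,b\}$, then $w_{by}=1-w_{ay}$, so the entries of $w$ commute. Otherwise they commute by
Corollary~\ref{Cor:Group} and Proposition~\ref{Prop:Criterion}. Hence $\mathcal{A}_\ell$ is commutative.
Any two points of $\Pi$ lie on a line, so all the entries of $u$ commute. By~(\ref{Eq:Line}), the entries
of $v$ are polynomials in them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
We may assume that $k\leq n/2$, and it suffices to consider an irreducible quantum automorphism $u$. By
Theorem~\ref{Thm:Types}, after replacing $u$ by $u^\delta$ if necessary, $u$ preserves $R$. Let $u^{(1)}$
and $u^{(2)}$ be given by Corollary~\ref{Cor:Stars}. The sets $X_1$ and $X_2$ are the points and lines of
a linear space. Its lines have two points if $q=1$, and it is a projective space of dimension $n-1$
otherwise. By Theorem~\ref{Thm:Linear}, the entries of $u^{(1)}$ commute. The entries of $u$ lie in the
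algebra they generate, so they commute as well.
\end{proof}

\section{Kneser Graphs and Projective Planes}\label{sec:further}

Both remaining theorems follow quickly from the preceding sections.

\medskip
\noindent\textbf{Kneser graphs.} We use the known spectrum of $K_q(n,k)$ (see~\cite{GM}). For $n\geq2k$,
its adjacency matrix acts on the $k+1$ eigenspaces of $J_q(n,k)$ by the scalars
\[
\lambda_j=(-1)^j\,q^{k(k-j)+j(j-1)/2}\binom{n-k-j}{k-j}_{\!q},\qquad 0\leq j\leq k.
\]

\begin{proof}[Proof of Theorem~\ref{Thm:Kneser}]
Under the hypotheses of the theorem,
\[
\Big|\frac{\lambda_{j+1}}{\lambda_j}\Big|=q^{j-k}\,\frac{[k-j]}{[n-k-j]}<1\qquad(0\leq j<k).
\]
So the $\lambda_j$ are distinct, and the adjacency matrix of $J_q(n,k)$ is a polynomial in that of
$K_q(n,k)$. Every quantum automorphism of $K_q(n,k)$ is therefore a quantum automorphism of $J_q(n,k)$,
and Theorem~\ref{Thm:Main} applies.
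\end{proof}

\medskip
\noindent\textbf{Projective planes.} Here we only have to check that a quantum isomorphism of incidence
graphs respects the division into points and lines, up to duality.

\begin{proof}[Proof of Theorem~\ref{Thm:Planes}]
Let $A,A'$ be the adjacency matrices of the incidence graphs of two finite planes $\Pi,\Pi'$, and let $w$
be an irreducible magic unitary with $wA'=Aw$. For a vertex $x$ of the first graph, let $\varepsilon_x$ be
the sum of $w_{xy}$ over all points $y$ of $\Pi'$.

We have $A^2(x,x')\neq0$ exactly when $x,x'$ are both points or both lines, and similarly for $A'$. Apply
Lemma~\ref{Lemma:Basic}(a) to $w(A')^2=A^2w$. If $x,x'$ are both points or both lines, we get
$\varepsilon_x(1-\varepsilon_{x'})=(1-\varepsilon_x)\varepsilon_{x'}=0$. Otherwise we get
$\varepsilon_x\varepsilon_{x'}=(1-\varepsilon_x)(1-\varepsilon_{x'})=0$. So there is a projection
$\varepsilon$ such that $\varepsilon_x=\varepsilon$ for all points $x$, and $\varepsilon_x=1-\varepsilon$
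for all lines $x$. It commutes with every row of $w$, and hence it is $0$ or $1$.

Replacing $\Pi'$ by its dual if necessary, we may assume that $\varepsilon=1$. Then $w$ consists of a
block $u$ on the points and a block $v$ on the lines, with $uW'=Wv$. By Theorem~\ref{Thm:Linear}, the
entries of $w$ commute. Taking $\Pi'=\Pi$ proves the first assertion. For the second, note that commuting
entries that act irreducibly are scalars. Thus $w$ is a permutation matrix, and it defines an isomorphism
of the two graphs.
\end{proof}

Man\v{c}inska and Roberson~\cite{MR} proved that two graphs are quantum isomorphic if and only if they
receive the same number of homomorphisms from every planar graph. Together with
Theorem~\ref{Thm:Planes}, this gives a classical consequence.

\begin{corollary}
A finite projective plane is determined among all finite projective planes, up to isomorphism and duality,
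by the numbers of homomorphisms from planar graphs to its incidence graph.
\end{corollary}

\end{document}
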